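\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Lb}{\mathbb L}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Oi}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\rbf}{\mathbf r}
\newcommand{\Conv}{\mathrm{Conv}}

\begin{document}

\title{A sharp stability criterion for monotone cellular automata with intrinsic randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Swart, Szab\'o and Toninelli proved that a monotone cellular automaton with i.i.d.\ random update rules is stable against small noise if its worst-case edge speeds have a positive sum. This hypothesis depends only on which local transitions are possible. We find the optimal hypothesis of this kind, in every dimension. If it holds, the automaton is stable whatever the probabilities of the possible transitions. If it fails, some choice of these probabilities makes the automaton completely unstable. The main step is an instability theorem that applies even when every finite set of zeros dies out in the absence of noise. We also prove, in its whole range, the stability half of their conjecture on North-East-Centre voting with a random direction.
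\end{abstract}

\part{Results}

\section{Introduction and main results}

\subsection{Introduction}

Toom's stability theorem \cite{Too80} decides, for every deterministic monotone cellular automaton on $\{0,1\}^{\Z^d}$, whether the all-one configuration withstands a small density of random zeros. Swart, Szab\'o and Toninelli \cite{SST} pose the same question for automata with \emph{intrinsic randomness}, where each space-time point draws its update rule from a finite list. Their Theorem~9 gives a sufficient condition for stability, which involves only the set of local transitions that have positive probability.

We determine exactly what can be concluded from this set (Theorem~\ref{T:main}). The result improves their condition to one that has a converse, and it reduces to Toom's dichotomy for deterministic automata. The converse is our main contribution. For a deterministic automaton instability is easy, because some finite set of zeros lives forever. With intrinsic randomness every finite set of zeros may die out, and one has to show that arbitrarily weak noise nevertheless makes large sets grow.

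We also treat a model whose stability depends on the values of the probabilities, and prove the stability half of \cite[Conjecture~11]{SST} (Theorem~\ref{T:NEC}). We do not prove its instability half.

\subsection{Set-up and background}

A map $\phi:\{0,1\}^{\Z^d}\to\{0,1\}$ is \emph{local} if it depends on finitely many coordinates, and \emph{monotone} if it preserves the coordinatewise order. We write $\phi^0,\phi^1$ for the constant maps, and call a non-constant monotone local map a \emph{rule}. A \emph{one-set} of $\phi$ is a finite set $A$ with $\phi(1_A)=1$, and $\Oi(\phi)$ is the collection of minimal one-sets.

Fix rules $\phi_1,\ldots,\phi_m$ and a probability distribution $\rbf$ on $\{1,\ldots,m\}$ with $\rbf(k)>0$ for all $k$. Each $(i,t)\in\Z^{d+1}$ receives a \emph{label} $\kappa(i,t)$ with law $\rbf$ and is \emph{defective} with probability $p$, all these choices being independent. The automaton $\Phi^p$ applies $\Phi^p_{i,t}:=\phi^0$ at defective points and $\Phi^p_{i,t}:=\phi_{\kappa(i,t)}$ elsewhere:
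\begin{equation}\label{evol}
X_t(i)=\Phi^p_{i,t}\big((X_{t-1}(i+j))_{j\in\Z^d}\big).
\end{equation}
For $t>0$ this defines a Markov chain $X^p$, whose law when started in $x$ is denoted by $\P^x$. A solution of (\ref{evol}) for all $t\in\Z$ is a \emph{trajectory}. There are a minimal trajectory $\un X^p$ and a maximal trajectory $\ov X^p$. Their laws at a fixed time are the lower and upper invariant laws $\un\nu_p$ and $\ov\nu_p$, that is, the limit laws of the chain started from all zeros and from all ones. Increasing the maps increases the maximal trajectory. For these facts see \cite[Lemmas 13, 14 and 27]{SST}. Put $\ov\rho(p):=\P[\ov X^p_0(0)=1]$. One calls $\Phi^0$ \emph{stable} if $\ov\rho(p)\to1$ as $p\to0$, and \emph{completely unstable} if $\ov\rho(p)=0$ for all $p>0$.

For a linear form $\ell$ on $\R^d$, let $H^\ell_c$ be the indicator function of $\{i\in\Z^d:\ell(i)\geq c\}$. The \emph{edge speed} of a rule $\phi$ is
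\begin{equation}\label{speed}
\eps_\phi(\ell):=\max_{A\in\Oi(\phi)}\min_{i\in A}\ell(i)=\max\{c:\phi(H^\ell_c)=1\}.
\end{equation}
We set $\eps_{\phi^1}:=\infty$. By the separation theorem for convex sets,
\begin{equation}\label{K}
K(\phi):=\bigcap_{A\in\Oi(\phi)}\Conv(A)=\{v\in\R^d:\eps_\phi(\ell)\leq\ell(v)\text{ for all }\ell\}.
\end{equation}
A \emph{polar function} is a collection $L=(L_1,\ldots,L_\sigma)$ of $\sigma\geq2$ linear forms with sum zero. A rule is an \emph{eroder} if its deterministic evolution removes every finite set of zeros in finite time. By results of Toom and Ponselet \cite{Too80,Pon13}, stated as \cite[Prop.~3 and Lemma~10]{SST},
\begin{equation}\label{erode}
\phi\text{ is an eroder}\ \Leftrightarrow\ K(\phi)=\emptyset\ \Leftrightarrow\ \sum_s\eps_\phi(L_s)>0\text{ for some polar }L.
\end{equation}
Toom's theorem says that for $m=1$ the automaton is stable if $\phi_1$ is an eroder, and completely unstable otherwise. For general $m$, \cite[Thm~9]{SST} says that it is stable if some polar function satisfies
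\begin{equation}\label{worst}
\sum_{s=1}^\sigma\min_k\eps_{\phi_k}(L_s)>0.
\end{equation}

\subsubsection*{Outline}

The rest of this section contains the results, examples, and a discussion of earlier work. Section~\ref{S:prelim} gives the geometry of our criterion and a Peierls bound. Instability is proved in Section~\ref{S:instab} and stability in Section~\ref{S:stab}.

\subsection{Stability of monotone cellular automata}

The \emph{type} of $\Phi^0$ is the pair of rules
\[
\un\phi:=\phi_1\wedge\cdots\wedge\phi_m,\qquad\ov\phi:=\phi_1\vee\cdots\vee\phi_m.
\]
From a configuration $x$, the origin becomes one with certainty if and only if $\un\phi(x)=1$, and with positive probability if and only if $\ov\phi(x)=1$. So two automata have the same type precisely when they have the same possible transitions. By (\ref{speed}), $\eps_{\un\phi}=\min_k\eps_{\phi_k}$ and $\eps_{\ov\phi}=\max_k\eps_{\phi_k}$ are the worst-case and best-case edge speeds. In particular, (\ref{worst}) is a property of the type.

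We call a linear form \emph{generic} if it is injective on $\Q^d$. Generic forms are dense. Our criterion is the following.
\begin{itemize}
\item[(S)] There is a polar function $L$, with $L_1$ generic, such that
\[
\sum_{s=1}^\sigma\eps_{\un\phi}(L_s)\geq0\quad\text{and}\quad\eps_{\ov\phi}(L_1)+\sum_{s=2}^\sigma\eps_{\un\phi}(L_s)>0.
\]
\end{itemize}
Since edge speeds are continuous in $\ell$, (\ref{worst}) implies (S). By (\ref{erode}), (S) implies that $\ov\phi$ is an eroder.

\begin{theorem}[Classification of types]\label{T:main}
Let $\un\phi\leq\ov\phi$ be rules on $\Z^d$, $d\geq1$. All automata of type $(\un\phi,\ov\phi)$ are stable if and only if {\rm(S)} holds. More precisely:
\begin{enumerate}
\item[\rm(a)] If {\rm(S)} holds, then every automaton of this type is stable.
\item[\rm(b)] If {\rm(S)} fails and $\ov\phi$ is an eroder, then there is a $\delta>0$ with the following property. An automaton of this type is completely unstable if it applies $\un\phi$ with probability at least $1-\delta$, and stable if it applies $\ov\phi$ with probability at least $1-\delta$.
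\item[\rm(c)] If $\ov\phi$ is not an eroder, then every automaton of this type is completely unstable.
\end{enumerate}
\end{theorem}

For $\un\phi=\ov\phi$, case (b) is empty and this is Toom's theorem. The instability in case (b) comes from the next result, in which we allow $\phi^1$ among the maps $\phi_2,\ldots,\phi_m$. The point is that $\delta$ does not depend on $p$.

\begin{theorem}[Robust instability]\label{T:instab}
Assume that there is a $v\in K(\phi_1)\cap\Q^d$ such that every generic form $\ell$ satisfies
\begin{equation}\label{alt}
\eps_{\phi_1}(\ell)<\ell(v)\quad\text{or}\quad\max_k\eps_{\phi_k}(\ell)\leq\ell(v).
\end{equation}
Then there is a $\delta>0$ such that $\rbf(1)\geq1-\delta$ implies $\un\nu_p=\ov\nu_p$ for all $p>0$. If none of the maps is $\phi^1$, this means that $\Phi^0$ is completely unstable.
\end{theorem}

The following lemma links the two theorems. It also reduces (S) to a finite check, since a generic form matters only through the order it induces on the finitely many sites read by the rules.

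\begin{lemma}[Geometric form of the criterion]\label{L:geom}
Condition {\rm(S)} holds if and only if either $K(\un\phi)=\emptyset$, or $K(\un\phi)=\{v\}$ and some generic $\ell$ satisfies $\eps_{\un\phi}(\ell)=\ell(v)<\eps_{\ov\phi}(\ell)$. If {\rm(S)} fails, then $\phi_1:=\un\phi$ and $\phi_2:=\ov\phi$ satisfy the assumption of Theorem~\ref{T:instab}.
\end{lemma}

We can now say for which rules the verdict of Toom's theorem survives a small amount of intrinsic randomness. Call a rule $\phi$ \emph{marginal} if $K(\phi)=\{v\}$ and $\eps_\phi(\ell)=\ell(v)$ for some generic $\ell$.

\begin{corollary}[Weak intrinsic randomness]\label{C:weak}
Let $\phi_1$ be a rule.
\begin{enumerate}
\item[\rm(i)] If $\phi_1$ is an eroder, then for any rules $\phi_2,\ldots,\phi_m$ the automaton is stable when $\rbf(1)$ is close enough to one.
\item[\rm(ii)] If $\phi_1$ is neither an eroder nor marginal, then for any rules $\phi_2,\ldots,\phi_m$ it is completely unstable when $\rbf(1)$ is close enough to one. Moreover, the chain that applies $\phi^0,\phi^1,\phi_1$ with probabilities $p,q,1-p-q$ has a unique invariant law for all sufficiently small $p,q>0$.
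\item[\rm(iii)] If $\phi_1$ is marginal, then there is a rule $\phi_2$ such that the automaton with rules $\phi_1,\phi_2$ is stable whenever $\rbf(2)>0$.
\end{enumerate}
\end{corollary}

\subsection{Examples and random direction NEC voting}

\emph{Shrinkers.} In \cite{SST25}, a rule $\phi$ is called a \emph{shrinker} if some polar function satisfies $\eps_\phi(L_s)\geq0$ for all $s$ and, say, $\eps_\phi(L_1)>0$. It is conjectured there that every mixture of a shrinker with the identity rule $\phi^{\rm id}(x):=x(0)$ is stable. This follows from Theorem~\ref{T:main}(a). Indeed, $\eps_{\un\phi}=\eps_\phi\wedge0$, so $0\in K(\un\phi)$. Any $v\in K(\un\phi)$ has $L_s(v)\geq0$ for all $s$, and hence $L_1(v)=0$. It also has $\ell(v)\geq0$ for all $\ell$ near $L_1$, so $v=0$. Lemma~\ref{L:geom} applies with any generic $\ell$ near $L_1$.

\smallskip
\emph{Instability although finite sets die out.} On $\Z^2$, let
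\[
\phi_1(x):=x(0)\wedge\big[(x(e_1)\wedge x(-e_1))\vee(x(e_2)\wedge x(-e_2))\big],
\]
and let $\phi_2(x)$ be the maximum of $x$ over the same five sites. Without noise, a finite set of zeros never leaves its bounding rectangle. As $\phi_2$ is an eroder, the set disappears almost surely. However, $K(\phi_1)=\{0\}$ and
\begin{equation}\label{cross}
\eps_{\phi_1}(\ell)=-\min\{|\ell(e_1)|,|\ell(e_2)|\},
\end{equation}
which is negative for generic $\ell$. So the automaton is completely unstable for small $\rbf(2)$.

\smallskip
\emph{Voting with a random direction.} Let $\phi^{\rm NEC}$, $\phi^{\rm NWC}$, $\phi^{\rm SWC}$, $\phi^{\rm SEC}$ be the majority rules on the sets $\{0,e_2,e_1\}$, $\{0,e_2,-e_1\}$, $\{0,-e_2,-e_1\}$, $\{0,-e_2,e_1\}$. Their worst-case edge speed is again given by (\ref{cross}), so their type belongs to case (b). A proof of stability must therefore use the transition probabilities.

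\begin{theorem}[Random direction NEC voting]\label{T:NEC}
Consider the automaton that applies $\phi^{\rm NEC},\phi^{\rm NWC},\phi^{\rm SWC},\phi^{\rm SEC}$ with probabilities $r_1,r_2,r_3,r_4\geq0$, and $\phi^{\rm id}$ with the remaining probability, which may be zero. If $r_1\neq r_3$ or $r_2\neq r_4$, then it is stable.
\end{theorem}

\subsection{History of the problem and open questions}

The closest earlier work is \cite{SST} and its sequel \cite{SST25}. The sequel proves stability for some automata that violate (\ref{worst}), including cooperative branching mixed with the identity. It also shows that its Peierls sum can diverge for a shrinker. In continuous time, Gray \cite{Gra99} proved stability under a related notion of shrinker, and Theorem~\ref{T:main}(a) should be seen as a discrete-time counterpart of his theorem. Our proof of that part is a block argument in the tradition of Bramson and Gray \cite{BG91}. For nearest-neighbour spin systems on $\Z$, Gray and Griffeath \cite{GG82} found a necessary and sufficient condition for stability.

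The phenomenon behind Theorem~\ref{T:instab} was established by Chen \cite{Che92,Che94} for symmetric nearest-neighbour models of sexual reproduction in continuous time. We are not aware of an earlier result for general rules. Induction on the dimension of the faces of a droplet is familiar from bootstrap percolation \cite{Sch92}. The Minkowski sum in Subsection~\ref{S:cells} follows Toom's construction of sets that a non-eroder cannot remove. The passage from single Toom contours to chains of them in Lemma~\ref{L:sparse} is a simple version of an argument of Hartarsky and F.~Toninelli \cite{HT24}.

Within a type of class (b), we do not locate the boundary of the stable region. In particular, we leave open the second half of \cite[Conjecture~11]{SST}, which predicts that random direction NEC voting is unstable when $r_1=r_3$ and $r_2=r_4$.

\part{Proofs}

\section{Preliminaries}\label{S:prelim}

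\subsection{The criterion}

A nonempty set $K(\phi)$ is a polytope with rational vertices. If it has more than one point, it contains some $v\in\Q^d\setminus\Z^d$. Since $\eps_\phi(\ell)\in\ell(\Z^d)$, it follows from (\ref{K}) that for such a $v$,
\begin{equation}\label{nonlattice}
\eps_\phi(\ell)<\ell(v)\quad\text{for all generic }\ell.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:geom}]
Write $K:=K(\un\phi)$. If $K=\emptyset$, then (\ref{worst}) holds by (\ref{erode}), and hence so does (S).

Suppose that $K=\{v\}$ and that $\ell$ is as in the lemma. Describe each $\Conv(A)$, $A\in\Oi(\un\phi)$, by finitely many inequalities $\ell'(z)\geq c$. Let $\mathcal L$ consist of the forms $\ell'$ whose inequality is an equality at $v$. These satisfy $\eps_{\un\phi}(\ell')\geq\ell'(v)$. No $z\neq0$ has $\ell'(z)\geq0$ for all $\ell'\in\mathcal L$, since otherwise $v+\eta z\in K$ for small $\eta>0$. By Farkas' lemma, $-\ell$ is therefore a sum of positive multiples $L_2,\ldots,L_\sigma$ of elements of $\mathcal L$. With $L_1:=\ell$ we obtain (S).

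In all remaining cases there is a rational $v\in K$ satisfying (\ref{alt}) for $\phi_1=\un\phi$ and $\phi_2=\ov\phi$. If $K$ is a single point this holds by assumption, and otherwise by (\ref{nonlattice}). Let $L$ be a polar function with $L_1$ generic that satisfies the first inequality in (S). By (\ref{K}) we must have $\eps_{\un\phi}(L_s)=L_s(v)$ for all $s$. Then (\ref{alt}) gives $\eps_{\ov\phi}(L_1)\leq L_1(v)$, so the second inequality in (S) fails.
\end{proof}

\subsection{A Peierls bound}

Fix a lattice $\Lb\subset\R^d$ of rank $d$ and a number $R\geq1$. We write $|\cdot|$ for the Euclidean norm of a vector. Points $(y,t),(y',t')\in\Lb\times\Z$ are \emph{adjacent} if $|t-t'|=1$ and $|y-y'|\leq R$. A \emph{backward path} is a sequence of successively adjacent points with decreasing times.

Given $D\subset\Lb\times\Z$ and $0<\theta\leq1$, we call a finite connected set $S$ \emph{$\theta$-dense} if $|S\cap D|\geq\theta|S|$. Let $[D]_\theta$ be the union of all $\theta$-dense sets. For a rule $\chi$ on $\Lb$, let $\ov x^{\chi,D}$ be the maximal trajectory of the automaton that applies the zero map on $D$ and $\chi$ elsewhere. The next lemma is our only use of Toom contours.

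\begin{lemma}[Zeros lie in dense sets]\label{L:contour}
Let $\chi$ be an eroder that reads only sites within distance $R$ of the origin. There is a $\theta>0$ such that for every $D$, all zeros of $\ov x^{\chi,D}$ lie in $[D]_\theta$.
\end{lemma}

\begin{proof}
Identify $\Lb$ with $\Z^d$ by a linear map. By (\ref{erode}) there are a polar function $L$ and sets $A_s\in\Oi(\chi)$ with $\sum_s\min_{A_s}L_s>0$. We may replace $\chi$ by the smaller rule $\bigvee_s\bigwedge_{j\in A_s}x(j)$. If the maximal trajectory vanishes at $z$, then \cite[Thm~22]{SST} (presence of a Toom contour) provides a finite connected rooted graph and a map of it into space-time. The map sends the root to $z$, edges to pairs of adjacent points, and $n_*\geq1$ special vertices, the sinks, to distinct points of $D$. By \cite[Lemmas 38 and 40]{SST} (upper bound on the number of edges), the graph has at most $C(n_*-1)$ edges, where $C\geq1$ depends only on $L$ and the $A_s$. Its image has at most $Cn_*$ points and is thus $1/C$-dense.
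\end{proof}

A random set is \emph{$R$-dependent} if its restrictions to any two sets at Euclidean distance greater than $R$ are independent.

\begin{lemma}[Dense sets are small]\label{L:sparse}
For all $\theta,\gamma\in(0,1]$ there is a $\delta_0>0$ with the following property. If $D$ is $R$-dependent and $\P[z\in D]\leq\delta_0$ for all $z$, then for all $z$ and $n\geq1$ each of the following events has probability at most $\gamma^n$:
\begin{enumerate}
\item[\rm(i)] $z$ lies in a $\theta/3$-dense set with at least $n$ points;
\item[\rm(ii)] $[D]_\theta$ contains a backward path of $n$ points starting at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are constants $C,c>0$, depending only on $\Lb,R,\theta$, such that at most $C^k$ connected sets of size $k$ contain $z$, and such that a $\theta/3$-dense set of size $k$ contains at least $ck$ points of $D$ at mutual distances greater than $R$. So the probability of (i) is at most $\sum_{k\geq n}(2C\delta_0^c)^k$, which is at most $\gamma^n$ for small $\delta_0$.

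We show that (ii) implies (i). Choose a $\theta$-dense set around each point of the path. The time coordinates of such a set $S$ form an interval of at most $|S|$ integers. Take a minimal subfamily of these intervals that covers the $n$ times of the path, and number it from left to right. By minimality the even-numbered intervals are pairwise disjoint, and so are the odd-numbered ones. One of these two classes yields pairwise disjoint $\theta$-dense sets that meet the path and have total size $k\geq n/2$. Their union with the path is connected, has between $n$ and $3k$ points, and contains at least $\theta k$ points of $D$.
\end{proof}

\section{Complete instability}\label{S:instab}

This section contains the proof of Theorem~\ref{T:instab}. We follow ones backwards in time, in a frame that moves according to $v$. Outside a sparse set, a one has a line of ancestors whose steps lie in any prescribed generic half-space. We then prove, by induction on the dimension of a subspace, that a line of ancestors which stays in the subspace can be steered into a patch of defects. Since a defective site cannot carry a one, the line must leave the subspace. When the subspace is all of $\R^d$, this is impossible.

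\subsection{Cells and paths of ones}\label{S:cells}

Let $\Delta\subset\Z^d$ be a finite set with at least two points that contains all sites read by the maps $\phi_k$. Put
\[
\Lb:=\Z^d+\Z v,\qquad N:=\{0\}\cup(\Delta-v)\cup(v-\Delta),\qquad B:=\Big\{\sum_{a\in N}\mu_aa:\mu_a\in[0,1]\Big\}.
\]
As $v$ is rational, $\Lb$ is a lattice. Fix $R\geq2$ larger than the diameter of $B$.

A \emph{half-set} is a set $F=F_\ell:=\{a\in N:\ell(a)\leq0\}$, where $\ell$ is any linear form. In particular $N$ is a half-set. We write
\[
F^0:=F\cap(-F)=\{a\in N:\ell(a)=0\},\qquad F^-:=F\setminus F^0,
\]
and call $F$ \emph{strict} if $F^0=\{0\}$. Perturbing $\ell$ shows that every half-set contains a strict one, and that every strict half-set equals $F_\ell$ for a generic $\ell$. An \emph{$F$-path} is a sequence in $\Lb\times\Z$ with increments $(a,-1)$, $a\in F$. We call the vectors $a$ its \emph{steps}. Every $F$-path is a backward path.

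The \emph{cell} of $(y,t)\in\Lb\times\Z$ is the set $\{(i,t):i\in\Z^d,\ i+tv-y\in B\}$. Let $M<\infty$ be the largest size of a cell. We define three random subsets of $\Lb\times\Z$:
\begin{itemize}
\item $D$ consists of the points whose cell contains a site with label other than $1$;
\item $Z$ consists of the points whose cell contains only defective sites;
\item $W$ consists of the points whose cell contains a site where $\ov X^p=1$.
\end{itemize}
Then $W\cap Z=\emptyset$, the sets $D$ and $Z$ are independent, and $D$ is $R$-dependent.

For strict $F$, the rule
\[
\chi_F(x):=x(0)\vee\bigwedge_{a\in F^-}x(a)
\]
on $\Lb$ is an eroder, because $0\notin\Conv(F^-)$. Choose $\theta$ so that Lemma~\ref{L:contour} holds for each of these finitely many rules, and set
\[
\hat D:=[D]_\theta,\qquad Y:=W\setminus\hat D.
\]
Let $\delta_0$ be given by Lemma~\ref{L:sparse} for $\gamma=e^{-1}$, and put $\delta:=\delta_0/M$. For the rest of this section we assume $\rbf(1)\geq1-\delta$, so that Lemma~\ref{L:sparse} applies to $D$, and we fix $p>0$. Constants $C,c>0$ may change from line to line and may depend on $p$, but not on the position in space-time.

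\begin{lemma}[Paths of ones]\label{L:path}
For every strict half-set $F$ and every $z\in Y$, there is an infinite $F$-path in $W$ starting at $z$.
\end{lemma}

\begin{proof}
Write $F=F_\ell$ with $\ell$ generic. Consider any $(y,t)\in W$ and a site $(i,t)$ in its cell with $\ov X^p_t(i)=1$. This site is not defective, so there is an $A\in\Oi(\phi_{\kappa(i,t)})$ with $\ov X^p_{t-1}(i+j)=1$ for all $j\in A$. The site $(i+j,t-1)$ lies in the cell of $(y+j-v,t-1)$. Hence
\begin{equation}\label{parents}
(y+j-v,t-1)\in W\qquad(j\in A).
\end{equation}
If the second alternative of (\ref{alt}) holds, then some $j\in A$ has $j-v\in F$, and iteration proves the lemma.

Suppose that the first alternative holds. We claim that
\begin{equation}\label{twoparents}
(y,t)\in W\setminus D\quad\Rightarrow\quad(y,t-1)\in W\ \text{ and }\ (y+a,t-1)\in W\text{ for some }a\in F^-.
\end{equation}
Now $A\in\Oi(\phi_1)$, so the second assertion follows from (\ref{parents}) and $\eps_{\phi_1}(\ell)<\ell(v)$. For the first, write $b:=i+tv-y\in B$ as $\sum_a\mu_aa$, with $\mu_a\in[0,1]$ and $\sum_a\mu_a$ minimal. Since $v\in\Conv(A)$, some convex combination of the vectors $j-v$, $j\in A$, vanishes. If all the coefficients $\mu_{j-v}$ were positive, we could subtract a small multiple of this combination, contradicting minimality. So $\mu_{j-v}=0$ for some $j\in A$. Then $b+j-v\in B$, which says that $(i+j,t-1)$ lies in the cell of $(y,t-1)$. This proves (\ref{twoparents}).

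Let $W'$ be the set of points of $W$ where $\ov x:=\ov x^{\chi_F,D}$ equals one. By Lemma~\ref{L:contour}, $Y\subset W'$. A point $(y,t)\in W'$ is not in $D$, and either $\ov x(y,t-1)=1$ or $\ov x(y+a,t-1)=1$ for all $a\in F^-$. In both cases (\ref{twoparents}) gives an $a\in F$ with $(y+a,t-1)\in W'$. Iteration completes the proof.
\end{proof}

\subsection{Steering towards an axis}

The next lemma will let us keep a path inside a parabolic funnel. Put
\[
\alpha:=2|N|+5,\qquad s(h):=\lfloor h^{1/(3\alpha)}\rfloor.
\]

\begin{lemma}[Inward half-sets]\label{L:inward}
Let $F$ be a half-set that is not strict, let $h$ be sufficiently large, and write $s=s(h)$. For every $w$ in the linear span of $F^0$ with $|w|^2\leq h$, there is a half-set $G\subsetneq F$ such that
\[
|w+a_1+\cdots+a_k|^2\leq h-s
\]
whenever $k\leq s$, all $a_j$ lie in $G\cap F^0$, and at least one of them lies in $G^-$.
\end{lemma}

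\begin{proof}
If $|w|<s^\alpha$, any strict $G\subset F$ will do, since $(s^\alpha+Rs)^2\leq Ch^{2/3}\leq h-s$.

Assume $|w|\geq s^\alpha$ and put $e:=w/|w|$. One of the disjoint intervals $(s^{-2j-2},s^{-2j}]$, $1\leq j\leq|N|+1$, contains none of the numbers $|\langle e,a\rangle|$, $a\in F^0$. Let $\tau$ be its right endpoint, so that $\tau|w|\geq s^3$. Each $a\in F^0$ is either \emph{flat}, meaning $|\langle e,a\rangle|\leq\tau/s^2$, or \emph{steep}, meaning $|\langle e,a\rangle|>\tau$.

Let $e'$ be the projection of $e$ on the orthogonal complement of the flat vectors. For each of the finitely many sets $N'\subset N$, the function $\max_{a\in N'}|\langle\cdot,a\rangle|$ is a norm on the span of $N'$. Hence $|e-e'|\leq C\tau/s^2$, with $C$ depending only on $N$. For large $s$, it follows that $\langle e',a\rangle$ has the same sign as $\langle e,a\rangle$ for steep $a$. It also follows that steep vectors exist, as otherwise $e'=0$.

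Write $F=F_\ell$. For small $\eta>0$, the form $\ell+\eta\langle e',\cdot\rangle$ defines the half-set
\[
G=F^-\cup\{a\in F^0:\langle e',a\rangle\leq0\}.
\]
Since $F^0$ is symmetric and contains a steep vector, $G\subsetneq F$. Elements of $G\cap F^0$ satisfy $\langle e,a\rangle\leq\tau/s^2$, and elements of $G^-\cap F^0$ satisfy $\langle e,a\rangle<-\tau$. So $x:=a_1+\cdots+a_k$ has $\langle e,x\rangle\leq-\tau+\tau/s\leq-\tau/2$, and
\[
|w+x|^2\leq|w|^2-\tau|w|+R^2s^2\leq h-s^3+R^2s^2\leq h-s.\qedhere
\]
\end{proof}

\subsection{Induction over half-sets}

For $z=(y,t)$ and $n\geq1$, let $U_F(z,n)$ be the set of endpoints of $F$-paths from $z$ that have at most $n$ steps, at least one of which lies in $F^-$. This is a subset of the cylinder
\[
\Pi(z,n):=\{(y',t')\in\Lb\times\Z:|y'-y|\leq Rn,\ t-n\leq t'\leq t\}.
\]

\begin{proposition}[Leaving a subspace]\label{P:steer}
For every half-set $F$ there are constants $C,c>0$ and events $E_F(z,n)$, for $z\in\Lb\times\Z$ and $n\geq1$, such that:
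\begin{enumerate}
\item[\rm(i)] the indicator of $E_F(z,n)$ is a function of $\hat D\cap\Pi(z,n)$ and $Z\cap\Pi(z,n)$ that is non-decreasing in the latter set;
\item[\rm(ii)] $\P[E_F(z,n)]\geq1-C\exp(-n^c)$;
\item[\rm(iii)] on $E_F(z,n)$, if $z\in Y$, then $Y\cap U_F(z,n)\neq\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction with respect to inclusion of half-sets. Write $z=(y,t)$.

\smallskip
\emph{Strict half-sets.} Let $E_F(z,n)$ be the event that $(y,t-k)\in Z$ for some $0\leq k\leq n/2$, and that $\hat D\cap\Pi(z,n)$ contains no backward path with more than $n/2$ points. Property (i) is clear. By Lemma~\ref{L:sparse}, the event fails with probability at most $(1-p^M)^{n/2}+Cn^{d+1}e^{-n/2}$, which gives (ii).

Suppose that the event occurs and $z\in Y$. By Lemma~\ref{L:path} there is an $F$-path $z=z_0,\ldots,z_n$ in $W$. It avoids the point $(y,t-k)\in Z$, so one of its first $k$ steps lies in $F\setminus\{0\}=F^-$. Thus $z_k,\ldots,z_n\in U_F(z,n)$. These are more than $n/2$ points, so one of them lies outside $\hat D$. This proves (iii).

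\smallskip
\emph{Funnels.} Now let $F$ be non-strict, and assume the proposition for all half-sets $G\subsetneq F$. For $u\in\Z$, the \emph{funnel with tip $u$} consists of the points
\[
(y+w,u+h),\qquad w\in\Lb\cap\mathrm{span}(F^0),\quad h\geq0,\quad|w|^2\leq h.
\]
We call $h$ the \emph{height} of such a point. A funnel point $z'$ of height $h\geq1$ is \emph{good} if $E_G(z',s(h))$ occurs for every half-set $G\subsetneq F$. By the induction hypothesis, for $b\geq1$,
\begin{equation}\label{beta}
\P[\text{some funnel point of height }>b\text{ is not good}]\leq\beta(b):=\sum_{h>b}Ch^d\exp(-s(h)^c).
\end{equation}
The function $\beta$ decays at least like a stretched exponential. Fix $h_0\geq3$ so large that $\beta(h_0)\leq1/2$, and that for all $h>h_0$, Lemma~\ref{L:inward} applies and $\sqrt h+Rs(h)\leq Rh$.

For $H>h_0$, let $\Gamma(u,H)$ be the event that, in the funnel with tip $u$, all points of height at most $h_0$ belong to $Z$ and all points with height in $(h_0,H]$ are good. This event is determined by the restrictions of $\hat D$ and $Z$ to $\Pi((y,u+H),H)$, and is increasing in $Z$. Its first requirement says that a given set of sites, of bounded size, is entirely defective. Conditioning on this does not affect $\hat D$ and can only enlarge $Z$, so it does not lower the probability of the second requirement. Hence there is a $q>0$, independent of $y,u,H$, such that
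\begin{equation}\label{q}
\P[\Gamma(u,H)]\geq q.
\end{equation}

Put $b:=\lfloor n^{1/3}\rfloor$ and $u_k:=t-kb^2$. We define $E_F(z,n):=\emptyset$ if $b\leq h_0$, and otherwise
\[
E_F(z,n):=\bigcup_{k=1}^b\Gamma(u_k,kb^2).
\]
Property (i) holds since $kb^2\leq n$.

\smallskip
\emph{Proof of (ii).} We may assume that $n$ is large. Let $\hat D_b$ be the union of the $\theta$-dense sets with at most $b$ points. By Lemma~\ref{L:sparse}(i), a given point lies in $\hat D\setminus\hat D_b$ with probability at most $e^{-b}$. Let $\Gamma'_k$ be the event $\Gamma(u_k,b)$ with $\hat D_b$ substituted for $\hat D$. These two events differ with probability at most $\eta_b:=Cb^{d+1}e^{-b}$.

The event $\Gamma'_k$ depends only on labels and defects at times in $[u_k-b,u_k+2b]$. Since $b^2>3b$, these time intervals are disjoint, so $\Gamma'_1,\ldots,\Gamma'_b$ are independent. Moreover, (\ref{beta}) gives $\P[\Gamma(u_k,b)\setminus\Gamma(u_k,kb^2)]\leq\beta(b)$. With (\ref{q}), we obtain
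\[
1-\P[E_F(z,n)]\leq(1-q+\eta_b)^b+b\eta_b+b\beta(b),
\]
which implies (ii).

\smallskip
\emph{Proof of (iii).} Suppose that $\Gamma(u,H)$ occurs, where $u+H=t$ and $H\leq n$. Assume, for a contradiction, that $z\in Y$ and $Y\cap U_F(z,n)=\emptyset$. Consider the points of $Y$ that lie in the funnel with tip $u$ and can be reached from $z$ by an $F$-path. The point $z$ is one of them. Let $z'=(y+w,u+h)$ be one of minimal height. Since $Y\cap Z=\emptyset$, we have $h_0<h\leq H$, so $z'$ is good.

Take $G$ from Lemma~\ref{L:inward} for these $w$ and $h$. Property (iii) for $G$ gives a $G$-path from $z'$ to some $z''\in Y$ with $k$ steps, where $1\leq k\leq s(h)$ and some step lies in $G^-$. Appending it to the path from $z$ to $z'$ gives an $F$-path with at most $H\leq n$ steps. As $z''\notin U_F(z,n)$, all its steps lie in $F^0$. By Lemma~\ref{L:inward}, $z''=(y+w'',u+h-k)$ with $w''\in\mathrm{span}(F^0)$ and $|w''|^2\leq h-s(h)\leq h-k$. So $z''$ lies in the funnel, contradicting the minimality of $h$.
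\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:instab}]
Apply Proposition~\ref{P:steer} to $F=N$. Here $F^-=\emptyset$, so $U_F(z,n)=\emptyset$, and $\P[z\in Y]\leq C\exp(-n^c)$ for all $n$. Hence $W\subset\hat D$ almost surely.

If $\un X^p$ and $\ov X^p$ differ at $(i,t)$, then by (\ref{evol}) they differ at $(i+j,t-1)$ for some $j\in\Delta$. Iteration gives an infinite sequence of sites where $\ov X^p=1$. Since $0\in B$, each site $(i,t)$ lies in the cell of $(i+tv,t)$. We thus obtain an infinite $N$-path in $W$, and hence in $\hat D$. By Lemma~\ref{L:sparse}(ii) this has probability zero. Therefore $\un X^p=\ov X^p$ almost surely. If none of the maps is $\phi^1$, then $\un X^p$ is identically zero, so $\ov\rho(p)=0$.
\end{proof}

\section{Stability}\label{S:stab}

\subsection{A block argument}

Both Theorem~\ref{T:main}(a) and Theorem~\ref{T:NEC} will follow from estimates for the unperturbed chain started in half-spaces.

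\begin{lemma}[From half-spaces to stability]\label{L:block}
Let $L$ be a polar function, let $c_1,\ldots,c_\sigma$ be real numbers with a positive sum, and let $T\geq1$ be an integer. Assume that for each $s$,
\begin{equation}\label{half}
t^d\,\P^{H^{L_s}_{c_st}}\big[X^0_t(0)=0\big]\to0
\end{equation}
as $t\to\infty$ along multiples of $T$. Then $\Phi^0$ is stable.
\end{lemma}

\begin{proof}
Let $a$ be an integer such that all rules read only sites in $[-a,a]^d$. Put $\lambda_s:=\max\{|L_s(y)|:\|y\|_\infty\leq1\}$, and fix a multiple $M$ of $T$ with $M\sum_sc_s>\sum_s\lambda_s$. For $n\geq1$ let $t:=Mn$, and define
\[
Q_b:=nb+\{0,\ldots,n-1\}^d,\qquad A_s:=\{b\in\Z^d:\|b\|_\infty\leq aM,\ L_s(b)\geq c_sM-\lambda_s\}.
\]
If $i\in Q_0$ and $j\in Q_b$, then $j-i=n(b+y)$ with $\|y\|_\infty<1$. Consequently,
\begin{equation}\label{cover}
i\in Q_0,\quad\|j-i\|_\infty\leq at,\quad L_s(j-i)\geq c_st\quad\Rightarrow\quad j\in\bigcup_{b\in A_s}Q_b.
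\end{equation}
In particular $A_s\neq\emptyset$, since otherwise the probability in (\ref{half}) would be one. By (\ref{erode}) and the choice of $M$, the rule $\chi(x):=\bigvee_s\bigwedge_{b\in A_s}x(b)$ is an eroder. It does not depend on $n$.

Let $D$ be the set of $(b,k)\in\Z^{d+1}$ for which one of the following happens.
\begin{itemize}
\item At some time in $((k-1)t,kt]$ there is a defective site within $\|\cdot\|_\infty$-distance $at$ of $Q_b$.
\item For some $s$ and $i\in Q_b$, the evolution that uses the labels and ignores the defects, started at time $(k-1)t$ from $H^{L_s}_{c_st}$ shifted by $i$, has a zero at $(i,kt)$.
\end{itemize}
The set $D$ is $R$-dependent for some $R$ that does not depend on $n$ or $p$, and we take $R$ larger than the range of $\chi$. Start $X^p$ from all ones, and let $\xi_k(b)$ be the indicator of the event that $X^p_{kt}=1$ on $Q_b$. By (\ref{cover}) and monotonicity, $\xi_k(b)\geq\chi(\xi_{k-1}(b+\cdot))$ whenever $k\geq1$ and $(b,k)\notin D$. By induction, $\xi_k(b)\geq\ov x^{\chi,D}(b,k)$ for all $k\geq0$.

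Let $0<\gamma<1$, and take $\theta$ and $\delta_0$ from Lemmas \ref{L:contour} and \ref{L:sparse}. By (\ref{half}), choosing first $n$ large and then $p$ small ensures $\P[(b,k)\in D]\leq\delta_0$. The two lemmas then give $\P[\xi_k(b)=0]\leq\gamma$ for all $k$, so that $1-\ov\rho(p)\leq\gamma$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
Let $L$ be as in (S). For $c_s:=\eps_{\un\phi}(L_s)$ the probability in (\ref{half}) is zero, by (\ref{speed}). If $\sum_sc_s>0$, we are done. Otherwise $\sum_sc_s=0$, and $\ell:=L_1$ satisfies $\eps_{\ov\phi}(\ell)>c_1$. It then suffices to prove (\ref{half}) for $s=1$ with a constant slightly larger than $c_1$.

Write $c_1=\ell(v)$ with $v\in\Z^d$. Let $P$ be the set of sites $j$ that are read by some rule and satisfy $\ell(j)>\ell(v)$, and put $g:=\min_{j\in P}\ell(j-v)>0$. Since $\ell$ is generic, every rule has a one-set in $P\cup\{v\}$. Some rule, say $\phi_m$, has a one-set in $P$.

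Start $X^0$ from $H^\ell_{(c_1+\eta g)t}$, where $\eta>0$, and suppose that $X^0_t(0)=0$. We can trace a path of zeros back to time zero whose spatial steps lie in $P\cup\{v\}$, and which uses the step $v$ only from points with label other than $m$. It ends at a site where $\ell<(c_1+\eta g)t$, so fewer than $\eta t$ of its steps lie in $P$. The probability that such a path exists is at most
\[
\sum_{k\leq\eta t}\binom tk|P|^k\big(1-\rbf(m)\big)^{t-k},
\]
which decays exponentially in $t$ if $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:weak}]
For (i), let $D$ be the set of points that are defective or have a label other than $1$, and let $R$ bound the range of all rules. Then $\ov X^p\geq\ov x^{\phi_1,D}$, so by Lemma~\ref{L:contour} the zeros of $\ov X^p$ lie in $[D]_\theta$. A zero that is not defective is adjacent to a zero at the previous time. If $1-\rbf(1)$ and $p$ are small, Lemma~\ref{L:sparse}(ii) therefore gives $1-\ov\rho(p)\leq2^{-n}+Cn^{d+1}p$ for all $n\geq1$. Let $p\to0$ and then $n\to\infty$.

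In case (ii), some rational $v\in K(\phi_1)$ satisfies the first alternative of (\ref{alt}) for all generic $\ell$. This holds by definition if $K(\phi_1)$ is a single point, and by (\ref{nonlattice}) otherwise. Both claims follow from Theorem~\ref{T:instab}.

In case (iii), let $v$ and $\ell$ be as in the definition of a marginal rule. Choose $j\in\Z^d$ with $\ell(j)>\ell(v)$, and put $\phi_2(x):=\phi_1(x)\vee x(j)$. Then (S) holds by Lemma~\ref{L:geom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(b) and (c)]
Replacing every rule other than $\un\phi$ by $\ov\phi$ can only increase $\ov\rho(p)$. So the instability in (b) follows from Lemma~\ref{L:geom} and Theorem~\ref{T:instab}. Replacing every rule other than $\ov\phi$ by $\un\phi$ can only decrease $\ov\rho(p)$, so the stability in (b) follows from Corollary~\ref{C:weak}(i). For (c), replace all rules by $\ov\phi$ and apply Toom's theorem.
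\end{proof}

\subsection{Random direction NEC voting}

Horizontal and vertical interfaces do not move under any of the five rules in Theorem~\ref{T:NEC}. We show that a single kink in a horizontal interface has a drift, and deduce that an interface with a small slope moves at a positive speed.

\begin{proof}[Proof of Theorem~\ref{T:NEC}]
After a rotation we may assume $r_1>r_3$. Reflection in the main diagonal fixes $\phi^{\rm NEC}$ and $\phi^{\rm SWC}$ and exchanges the other two majority rules, so we may also assume $r_2\geq r_4$. We consider only the unperturbed evolution.

\smallskip
\emph{One kink.} A site that agrees with both its horizontal neighbours, or with both its vertical neighbours, does not change. So if all rows below a given row are zero and all rows above it are one, they remain so. The set $\eta_t\subset\Z$ of zeros in the given row then evolves as follows. For each maximal interval $[u,w]$ of $\eta_t$:
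\begin{itemize}
\item $w$ is removed if it uses $\phi^{\rm NEC}$, and $w+1$ is added if it uses $\phi^{\rm SWC}$;
\item $u$ is removed if it uses $\phi^{\rm NWC}$, and $u-1$ is added if it uses $\phi^{\rm SEC}$.
\end{itemize}
There are no other changes. Start this \emph{row process} from $\eta_0=(-\infty,0]$, and let $J_t:=\max\eta_t$. Note that $|J_t|\leq t$.

Fix $\zeta>1$ with $r_3\zeta<r_1$, and put $g:=\zeta/(\zeta-1)$ and $f(\eta):=\sum_{i\in\eta}\zeta^i$. An interval $[u,w]$ contributes at most $g\zeta^w$ to $f$. Its contribution to the expected increment of $f$ is
\[
-(r_1-r_3\zeta)\zeta^w-(r_2-r_4/\zeta)\zeta^u\leq-(r_1-r_3\zeta)\zeta^w,
\]
where $\zeta^{-\infty}:=0$. Hence
\[
\E[\zeta^{J_t}]\leq\E[f(\eta_t)]\leq g\big(1-(r_1-r_3\zeta)/g\big)^t.
\]
We fix $T\geq1$ such that $g\,\E[\zeta^{J_T}]\leq\zeta^{-2}$.

\smallskip
\emph{A staircase of kinks.} Let $\ell(z):=z_1+(2T+1)z_2$ and start $X^0$ from $H^\ell_0$. For $y\in\Z$, define $x_y(0):=-(2T+1)y$ and
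\begin{equation}\label{stair}
x_y(n+1):=\sup_{k\geq0}\big[x_{y+k}(n)+J_{y+k,n}+2Tk\big].
\end{equation}
Here $x_y(n)+J_{y,n}$ is the rightmost zero at time $(n+1)T$ of the row process that uses the labels in row $y$ and starts from $(-\infty,x_y(n)]$ at time $nT$. Given the labels up to time $nT$, the variable $J_{y,n}$ has the law of $J_T$. Bounding the supremum of the exponentials by their sum and using $\sum_{k\geq0}\zeta^{-k}=g$, we find by induction that
\begin{equation}\label{moment}
\E\big[\zeta^{x_y(n)}\big]\leq\zeta^{-(2T+1)y-2n}.
\end{equation}
In particular the $x_y(n)$ are almost surely finite. By construction, $x_{y+1}(n)\leq x_y(n)-2T$.

We claim that $X^0_{nT}(i,y)=1$ whenever $i>x_y(n)$. This holds for $n=0$. Assume it for $n$, and let $i>x_y(n+1)$, so that $i>x_y(n)+J_{y,n}\geq x_y(n)-T$. The state of $(i,y)$ at time $(n+1)T$ depends on $X^0_{nT}$ only through the columns strictly to the right of $x_y(n)-2T$. In these columns all rows above row $y$ are one, so there $X^0_{nT}$ dominates the one-kink configuration that defines $J_{y,n}$. By monotonicity $X^0_{(n+1)T}(i,y)=1$, which proves the claim.

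By the claim and (\ref{moment}),
\[
\P\big[X^0_{nT}(-n,0)=0\big]\leq\P[x_0(n)\geq-n]\leq\zeta^{-n}.
\]
After a shift by $(n,0)$, this gives (\ref{half}) for $L_1:=\ell$ and $c_1:=1/T$. We complete $L_1$ to a polar function by $L_2(z):=-z_1$ and $L_3(z):=-(2T+1)z_2$. The configurations $H^{L_2}_0$ and $H^{L_3}_0$ are fixed by all five rules, so (\ref{half}) holds with $c_2=c_3=0$. Stability now follows from Lemma~\ref{L:block}.
\end{proof}

\end{document}
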